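\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\pf{\medbreak\noindent{\bf Proof:}\enspace}
\newcommand{\pfof}[1]{\medbreak\noindent{\bf Proof of #1:}\enspace}
\def\qed{~{\bf QED}\medbreak}
\def\half{{\textstyle \frac{1}{2}}}
\def\cD{{\cal D}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}

\title{Optimal Convexity Exponents for a Class of \\
Regularizations of $1/|x|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper determines when the reciprocal of
$V_m^p(x)=\frac{pe^{x^p}}{\Gamma(m+1)}\int_x^\infty (t^p-x^p)^m e^{-t^p}dt$
is convex on $(0,\infty)$. For $p>0$ and $m>-1$, this happens if and only
if either $p\le 1$, or $p\ge 2$ and $m\notin(-2/p,0)$. This settles a
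problem of Ruskai and Werner, whose case $p=2$ was solved by Alzer.

More generally, the best exponent $\gamma$ for which
$\gamma^{-1}(V_m^p)^{-\gamma}$ is convex is determined for all $p\ne1$ and
$m>-1$. For $p\ge2$ and $m\ge0$ it equals $1/(p-1)$. For $1<p<2$ it takes
this value exactly when $m$ is at least a threshold $m_*(p)>0$, which is
characterized by a single equation and satisfies $m_*(p)^{2-p}\to\pi/4$
as $p\uparrow2$. Finally, bounds on $V_m^p/V_{m-1}^p$ are obtained for all
$p>1$ and all real $m\ge0$. For $m>0$ they are sharper than those of
Ruskai and Werner even when $p=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and background}

For $p>0$, $m>-1$ and $x>0$ let
\begin{eqnarray}
V_m^p(x) & = & \frac{pe^{x^p}}{\Gamma(m+1)}
   \int_x^\infty (t^p-x^p)^m e^{-t^p}\,dt \nonumber\\
 & = & \frac{1}{\Gamma(m+1)}\int_0^\infty
   u^m e^{-u}\,(x^p+u)^{\frac{1-p}{p}}\,du, \label{def}
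\end{eqnarray}
and set $V_{-1}^p(x)=x^{1-p}$. These functions were studied by Ruskai and
Werner \cite{RW}. They behave like $x^{1-p}$ at infinity, and
$V_m^1\equiv1$. For $p=2$ and integer $m$ they are averages of the Coulomb
potential over states in the lowest Landau level. The convexity of
$1/V_0^2$ gives a substitute for the triangle inequality in
one-dimensional models of atoms in strong magnetic fields \cite{BR}.

Up to scaling, $V_0^2$ is the Mills ratio. The convexity of its reciprocal
goes back to Sampford \cite{Sam}, and was also proved by Szarek and Werner
\cite{SzW} and by Wirth (see \cite{RW}). Mascioni \cite{Mas} showed that
$1/V_0^p$ is convex for every $p\ge2$. The main theorem of \cite{RW} is
that $1/V_m^2$ is convex for every integer $m\ge0$. It is deduced from
bounds on $V_m^2/V_{m-1}^2$, which are proved by induction on $m$. An
extension to $2\le p\le4$ is sketched there, but the lemma behind the
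induction fails for large $p$. On the basis of numerical evidence, Ruskai
and Werner asked for an extension of the convexity theorem and the ratio
bounds to non-integer $m$ and all $p\ge2$ \cite[Sections 1.3 and 5.4]{RW}.

Alzer \cite{A} settled the case $p=2$ by proving that $1/V_m^2$ is convex
if and only if $m\ge0$. He also showed that $V_m^2$ is convex in $m$ and
that $V_{m+1}^2/V_m^2$ increases with $x$. Later work on $p=2$ includes
the power mean and Tur\'an type inequalities of Baricz and Pog\'any
\cite{BP} and the determinant inequalities of Salazar \cite{Sal}. To our
knowledge, the convexity problem has remained open for $p>2$ outside the
cases just listed.

Here we solve it for all $p$ and $m$, and we find the best power of
$V_m^p$ that can replace the reciprocal. The proofs compare the solution
of a first order differential equation with explicit curves. This is a
familiar technique: it is used in \cite{RW}, and Segura \cite{Seg} surveys
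its application to ratios and double ratios of hypergeometric functions.
What makes it effective here is a change of both variables, after which
the equation has polynomial coefficients and convexity becomes a
comparison with a straight line. No induction on $m$ is needed.

The main results are stated in the remainder of this section. In Section
\ref{sect:gen} we dispose of $p<1$ and derive the differential equation
for $p>1$. In Section \ref{sect:ineq} we prove the basic inequalities and
deduce the convexity theorem and the ratio bounds. The range $1<p<2$,
$m>0$ needs a finer analysis, which is postponed to Section
\ref{sect:thr}.

\subsection{Summary of convexity results}

All convexity statements refer to the interval $(0,\infty)$.

\begin{thm}\label{thm:recip}
Let $p>0$ and $m>-1$. Then $1/V_m^p$ is convex if and only if either
\[
p\le1, \qquad\mbox{or}\qquad p\ge2 \mbox{ and } m\notin(-2/p,\,0).
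\]
In these cases the convexity is strict unless $p=1$.
\end{thm}

Thus for $p>2$ there is a second interval of convexity, $-1<m\le-2/p$,
which is empty when $p=2$. The case $p<1$ corrects a remark in
\cite[Section 5.4]{RW}; for example, $V_m^{1/2}(x)=m+1+\sqrt x$ visibly
has a convex reciprocal.

Theorem \ref{thm:recip} follows from a more precise result. Let $p\ne1$
and write $V=V_m^p$, so that $V'$ never vanishes. Define
\begin{equation}\label{kappa}
\kappa(x)=\frac{V(x)V''(x)}{V'(x)^2}-1,\qquad
\gamma_*(p,m)=\sup_{x>0}\kappa(x).
\end{equation}
If $\Phi_\gamma=\gamma^{-1}V^{-\gamma}$ for $\gamma\ne0$ and
$\Phi_0=-\ln V$, then
\begin{equation}\label{Phi}
\Phi_\gamma''=V^{-\gamma-2}\,(V')^2\,(\gamma-\kappa).
\end{equation}
Hence $\Phi_\gamma$ is convex if and only if $\gamma\ge\gamma_*(p,m)$.

\begin{thm}\label{thm:exp}
The optimal exponent is as follows.
\begin{itemize}
\item[{\rm (i)}] If $0<p<1$, then $\gamma_*=1/(p-1)$ for all $m>-1$.
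\item[{\rm (ii)}] If $p>1$, then $\gamma_*=1/|pm+1|$ for $-1<m<-1/p$, and
$\gamma_*=\infty$ for $-1/p\le m<0$.
\item[{\rm (iii)}] If $p\ge2$ and $m\ge0$, then $\gamma_*=1/(p-1)$.
Moreover, $\kappa'(x)>0$ for all $x>0$.
\item[{\rm (iv)}] If $1<p<2$, then $\gamma_*(p,0)=\infty$, and there is a
number $m_*(p)>0$ such that $\gamma_*=1/(p-1)$ for $m\ge m_*(p)$. On
$(0,m_*(p)]$, the exponent $\gamma_*$ is a finite, continuous and strictly
decreasing function of $m$, which tends to $\infty$ as $m\downarrow0$.
\end{itemize}
\end{thm}

In particular, $(V_m^p)^{-1/(p-1)}$ is convex for all $p\ge2$ and
$m\ge0$. For $p>2$ this is stronger than the convexity of $1/V_m^p$.

We have no closed formula for $m_*(p)$, or for $\gamma_*$ when
$0<m<m_*(p)$. However, both are determined by the behavior of $V$ at one
explicit point. To state this we introduce notation which is used
throughout the paper:
\begin{equation}\label{notation}
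s=\frac1p,\qquad a=1-\frac1p,\qquad b=m+1,\qquad \delta=b-a=m+s,
\end{equation}
\begin{equation}\label{M}
M(z,\lambda)=-am+\big[1-2ab+(b-2s)\lambda\big]z
  +(b-\lambda)(2\lambda-a)z^2+(b-\lambda)\lambda z^3.
\end{equation}

\begin{thm}\label{thm:thr}
Let $1<p<2$ and put $\overline m=\frac{(2-p)^2}{4(p-1)}$.
\begin{itemize}
\item[{\rm (i)}] $\overline m-p/4<m_*(p)<\overline m$.
\item[{\rm (ii)}] Let $m>0$, $\gamma\ge1/(p-1)$ and $\lambda=s-a\gamma$.
If $M(z,\lambda)\le0$ for all $z>0$, then $V^{-\gamma}$ is convex.
Otherwise, let $z_1$ be the smallest positive zero of $M(\cdot,\lambda)$
and define $x_1$ by
\[
x_1^p=\frac{z_1\,[m+(b-\lambda)z_1]}{1+z_1}.
\]
Then $V^{-\gamma}$ is convex if and only if $(V^{-\gamma})''(x_1)\ge0$.
\item[{\rm (iii)}] For $\gamma=1/(p-1)$ and $0<m<\overline m$, the second
alternative in {\rm (ii)} holds. The threshold $m_*(p)$ is the only
$m\in(0,\overline m)$ for which $(V^{-1/(p-1)})''(x_1)=0$.
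\item[{\rm (iv)}] $\displaystyle\lim_{p\uparrow2}\,m_*(p)^{2-p}=\frac\pi4$.
\end{itemize}
\end{thm}

By (i), $m_*(p)\sim\frac1{4(p-1)}$ as $p\downarrow1$. By (iv), $m_*(p)$
vanishes faster than any power of $2-p$ as $p\uparrow2$, so it is not an
algebraic function of $p$. The ratio bounds are stated in Theorem
\ref{thm:ratio} below.

\section{Basic Properties}\label{sect:gen}

\subsection{General $p$}

Put $y=x^p$ and write $V(x)=F(y)$, where
\[
F(y)=\frac1{\Gamma(b)}\int_0^\infty u^me^{-u}(y+u)^{-a}\,du,
\qquad w(y)=-\frac{yF'(y)}{F(y)}.
\]
Then $xV'/V=-pw$, and one more differentiation gives
\begin{equation}\label{kappa.w}
\kappa=\frac{sw-yw'}{w^2}\qquad(p\ne1).
\end{equation}
By dominated convergence, $w\to a$ and $y^2F''/F\to a(a+1)$ as
$y\to\infty$. Hence $yw'=w+w^2-y^2F''/F\to0$, and
\begin{equation}\label{kappa.inf}
\lim_{x\to\infty}\kappa(x)=\frac sa=\frac1{p-1},
\qquad\mbox{so that}\qquad \gamma_*\ge\frac1{p-1}.
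\end{equation}

Our first result proves Theorem \ref{thm:exp} (i). It also shows that the
triangle inequality proposed in \cite[Section 1.3]{RW} holds for all
parameters, whether or not there is convexity.

\begin{prop}\label{prop:W}
Let $p\ne1$, $m>-1$ and $W=V^{1/(1-p)}$. Then $W(x+x')<W(x)+W(x')$ for all
$x,x'>0$. If $p<1$, then $W$ is concave and $\gamma_*=1/(p-1)$.
\end{prop}

\pf By (\ref{def}), $W(x)$ is the power mean of order $1-p$ of
$f_u(x)=(x^p+u)^{1/p}$ with respect to the probability measure
$u^me^{-u}du/\Gamma(b)$. Each $f_u(x)/x$ is strictly decreasing in $x$.
Hence so is $W(x)/x$, which implies strict subadditivity.

If $p<1$, then $f_u''=(p-1)ux^{p-2}(x^p+u)^{s-2}<0$. A power mean of order
$1-p\in(0,1)$ is monotone, and it is concave by the reverse Minkowski
inequality. Thus $W$ is concave, that is, $\Phi_{1/(p-1)}=(p-1)W$ is
convex. Now use (\ref{kappa.inf}). \qed

\subsection{A differential equation for $p>1$}

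From now on $p>1$, so that $0<a<1$. For fixed $y$, let
$\langle\cdot\rangle$, $\Var$ and $\Cov$ refer to the probability measure
on $(0,\infty)$ which is proportional to $u^me^{-u}(y+u)^{-a-1}du$. Define
\begin{equation}\label{hzq}
h=\langle u\rangle,\qquad z=\frac yh,\qquad
q=\frac{d\ln z}{d\ln y}=1-\frac{d\ln h}{d\ln y}.
\end{equation}
Directly from the definition of $w$,
\begin{equation}\label{w.z}
w=\frac{ay}{\langle y+u\rangle}=\frac{ay}{y+h}=\frac{az}{1+z}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $p>1$ and $m>-1$.
\begin{itemize}
\item[{\rm (i)}] $0<q<1$, so $z$, $w$ and $h$ increase strictly with $y$.
Moreover,
\begin{equation}\label{key}
(1+z)(b-h)=a+q.
\end{equation}
\item[{\rm (ii)}] As $y\to\infty$, we have $z\to\infty$, $q\to1$ and
$z(1-q)\to(1+a)/b$.
\item[{\rm (iii)}] Let $y\to0$. If $\delta<0$, then $w\to-\delta$ and
$q\to0$. If $\delta\ge0$, then $z\to0$ and $q\to\min\{1,\delta\}$.
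\end{itemize}
\end{lemma}

\pf (i) Differentiation under the integral gives
\begin{equation}\label{hprime}
\frac{dh}{dy}=-(1+a)\,\Cov\Big(u,\frac1{y+u}\Big)>0,
\end{equation}
so $q<1$. The variable $v=u/y$ has mean $1/z$ and density proportional to
$v^me^{-yv}(1+v)^{-a-1}$. Therefore $\frac d{dy}(1/z)=-\Var(v)$, which
means that $q=\Var(u)/h>0$. The derivative of $u^be^{-u}(y+u)^{-a}$ in $u$
has integral zero, so
\[
\big\langle b(y+u)-u(y+u)-au\big\rangle=0.
\]
Insert $\langle u^2\rangle=h^2+qh$ and $y=zh$, and divide by $h$. This
gives (\ref{key}).

(ii) The measure is proportional to $u^me^{-u}(1+u/y)^{-a-1}du$, so its
moments converge to those of the gamma distribution. Thus $h\to b$,
$\Var(u)\to b$, $z\to\infty$ and $q\to1$. Since
$y^2/(y+u)=y-u+u^2/(y+u)$, it follows from (\ref{hprime}) that
$y^2\,dh/dy\to(1+a)b$. Finally, $z(1-q)=h^{-2}y^2\,dh/dy$.

(iii) By monotonicity, $z$ and $h$ have limits $z_0,h_0\ge0$. By
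(\ref{key}), $q$ tends to $q_0=(1+z_0)(b-h_0)-a$.

Suppose $z_0>0$. Then $h_0=0$ because $y=zh$. Also $q_0=0$, because
$\ln z$ has a finite limit as $\ln y\to-\infty$. Hence $bz_0=-\delta$, so
$\delta<0$ and $w\to-\delta$.

Suppose $z_0=0$. Then $\delta=q_0+h_0\ge0$. If $h_0=0$, then
$\delta=q_0\le1$. If $h_0>0$, then $\ln h$ has a finite limit, so
$q_0=1<\delta$. \qed

\noindent{\bf Remark:} $F$ is the Tricomi function $U(a,1-\delta,y)$. The
inequalities $0<q<1$ are equivalent to Tur\'an type inequalities for $U$
studied by Baricz and Ismail \cite{BI}; see also \cite{BP}. They are
proved above only to keep the paper self-contained.

\medskip

By Lemma \ref{lem:basic} we may take $z$ as the independent variable. When
$\delta\ge0$ it ranges over all of $(0,\infty)$. Below, primes on $q$,
$\Lambda$ and $g$ denote derivatives in $z$. Applying
$y\frac d{dy}=qz\frac d{dz}$ to (\ref{key}) gives
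\begin{equation}\label{ode1}
zqq'=qz(b-h)-(1+z)(1-q)h=bqz-h(1+z-q).
\end{equation}
Eliminating $h$ by (\ref{key}), we arrive at
\begin{equation}\label{ode}
z(1+z)\,qq'=N(z,q),\qquad N(z,q)=(a+q)(1+z-q)-b(1-q)(1+z)^2.
\end{equation}
By (\ref{w.z}), $d\ln w/d\ln y=q/(1+z)$. Therefore (\ref{kappa.w}) becomes
\begin{equation}\label{kappa.q}
\kappa=\frac1w\Big(s-\frac q{1+z}\Big)=\frac{s-\Lambda}a,
\qquad\mbox{where}\qquad \Lambda=\frac{q-s}z.
\end{equation}
Thus $\Phi_\gamma$ is convex exactly when the graph of $q$ lies on or
above the line $s+\lambda z$ with $\lambda=s-a\gamma$.

\section{Inequalities and Convexity}\label{sect:ineq}

\subsection{Inequalities for $q$}

In this subsection $p>1$ and $m\ge0$. For $g\in C^1(0,\infty)$ put
\[
\cD g=N(z,g)-z(1+z)\,gg'.
\]
For a line through $(0,s)$, using $a+s=1$ and expanding, we find
\begin{eqnarray}
\cD(s+\lambda z) & = & (1+\lambda z)\big(a+(1-\lambda)z\big)
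  -b(a-\lambda z)(1+z)^2 \nonumber\\
 & & -\;\lambda z(1+z)(s+\lambda z)\;=\;M(z,\lambda). \label{DM}
\end{eqnarray}
We use the standard comparison principle in the following form.

\begin{lemma}\label{lem:comp}
For every $g\in C^1(0,\infty)$ there is a positive $C^1$ function $\mu$
such that $\big(\mu\,(q-g)\big)'$ and $\cD g$ have the same sign at every
point.
\end{lemma}

\pf By (\ref{ode}),
\[
z(1+z)q\,(q-g)'=\cD g+\big[N(z,q)-N(z,g)\big]-z(1+z)g'\,(q-g).
\]
Since $N$ is a polynomial and $q>0$, this has the form
$(q-g)'=A\,(q-g)+\cD g/[z(1+z)q]$ with $A$ continuous. Take
$\mu(z)=\exp(-\int_1^zA)$. \qed

Define
\begin{equation}\label{beta}
\beta(\sigma)=\left\{\begin{array}{ll}
a+\sigma, & 0<\sigma\le\half,\\[1ex]
\displaystyle\frac{a+\sigma}{4\sigma(1-\sigma)}, & \half\le\sigma<1.
\end{array}\right.
\end{equation}
This function increases continuously from $a$ to $\infty$. Note that
\begin{equation}\label{beta.s}
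\beta(s)=1\quad\mbox{for } p\ge2,\qquad
\beta(s)=\frac1{4as}=1+\overline m\quad\mbox{for } 1<p<2.
\end{equation}

\begin{prop}\label{prop:q}
Let $p>1$, $m\ge0$ and $z>0$.
\begin{itemize}
\item[{\rm (i)}] If $0<\sigma<1$ and $b\ge\beta(\sigma)$, then
$q(z)>\sigma$.
\item[{\rm (ii)}] $\displaystyle q(z)<1-\frac{4(1+a)}{4b+1}\,
\frac z{(1+z)^2}$. In particular,
$\displaystyle q(1)<1-\frac{1+a}{4b+1}$.
\item[{\rm (iii)}] For fixed $p$ and $z$, $q(z)$ is strictly increasing
in $m$.
\end{itemize}
\end{prop}

\pf (i) With $t=1+z$ we have
$\cD\sigma=(a+\sigma)(t-\sigma)-b(1-\sigma)t^2$. The maximum of
$(t-\sigma)/t^2$ over $t\ge1$ is $1-\sigma$ if $\sigma\le\half$, and
$1/(4\sigma)$ otherwise. Hence $b\ge\beta(\sigma)$ implies
$\cD\sigma\le0$, with at most one zero. By Lemma \ref{lem:comp},
$\mu\,(q-\sigma)$ is strictly decreasing. It is positive for large $z$
because $q\to1$, so it is positive everywhere.

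(ii) Let $c=4(1+a)/(4b+1)$ and $g=1-cz/(1+z)^2$. Then $0<g<1$ and
$g'=c(z-1)/(1+z)^3$. Using $1+a-bc=c/4$, we find
\begin{eqnarray*}
\cD g & = & z\left[(a+g)\Big(1+\frac c{(1+z)^2}\Big)-bc
   -\frac{cg\,(z-1)}{(1+z)^2}\right]\\
 & = & \frac{cz}{4(1+z)^2}\Big[4a+(1-g)(z-1)^2+g\,(z-3)^2\Big]>0.
\end{eqnarray*}
Thus $\mu\,(q-g)$ is increasing. It is negative for large $z$, since
$z(q-g)\to c-(1+a)/b<0$. Hence it is negative everywhere.

(iii) Let $q_1,q_2$ correspond to $b_1<b_2$. Apply Lemma \ref{lem:comp}
with $b=b_2$ and $g=q_1$. By (\ref{ode}),
$\cD q_1=-(b_2-b_1)(1-q_1)(1+z)^2<0$, so $\mu\,(q_2-q_1)$ is decreasing.
It is positive for large $z$, since
$z(q_2-q_1)\to(1+a)(1/b_1-1/b_2)>0$. Hence it is positive everywhere.
\qed

\subsection{Convexity of $1/V_m^p$}

\pfof{Theorem \ref{thm:exp} (ii)}
If $m<-1/p$, then $\delta<0$, and $w>|\delta|$ by Lemma \ref{lem:basic}.
It follows from (\ref{kappa.q}) that
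\begin{equation}\label{neg}
\kappa<\frac sw<\frac s{|\delta|}=\frac1{|pm+1|}.
\end{equation}
By Lemma \ref{lem:basic} (iii), $\kappa$ tends to this bound as $x\to0$.
If $-1/p\le m<0$, then $z\to0$ and $q\to\delta<s$ as $x\to0$. Hence
$\Lambda\to-\infty$ and $\kappa\to\infty$. \qed

\pfof{Theorem \ref{thm:exp} (iii)}
Here $b\ge1=\beta(s)$, so Proposition \ref{prop:q} (i) gives $q>s$. Thus
$\Lambda>0$ and $\kappa<1/(p-1)$. Together with (\ref{kappa.inf}), this
shows that $\gamma_*=1/(p-1)$.

It remains to prove that $\Lambda'<0$. Substituting $q=s+z\Lambda$ in
(\ref{ode}) and using (\ref{DM}), we obtain
\[
z^2(1+z)\,q\,\Lambda'=M(z,\Lambda).
\]
Suppose that $\Lambda'(z)=0$ at some point, and let
$\lambda=\Lambda(z)>0$. At this point $M(z,\lambda)=0$, and $\Lambda''$
has the sign of $\partial_zM(z,\lambda)$. Also $q'=\lambda$, so
(\ref{ode1}) gives
\[
(b-\lambda)zq=h(1+z-q)>0.
\]
Therefore $0<\lambda<b$. Write $M=-am+c_1z+c_2z^2+c_3z^3$ as in (\ref{M}),
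and note that $c_3>0$. If $\lambda\ge a/2$, then $c_2\ge0$ and
\[
z\,\partial_zM=z\,\partial_zM-M=am+c_2z^2+2c_3z^3>0.
\]
If $\lambda<a/2$, then $b\ge1\ge2s$ and $a\ge\half$ imply
\[
c_1\le1-2ab+\half a(b-2s)=1-{\textstyle\frac32}ab-as
\le(1-2a)(1-\half a)\le0,
\]
so that
\[
z\,\partial_zM=z\,\partial_zM-2M=2am-c_1z+c_3z^3>0.
\]
Thus $\Lambda''>0$ at every zero of $\Lambda'$. Consequently, if
$\Lambda'\ge0$ at one point, then $\Lambda'>0$ at all later points. This
is impossible, because $\Lambda$ is positive and tends to $0$ at infinity.
\qed

\pfof{Theorem \ref{thm:recip}}
The case $p=1$ is trivial. For $p\ne1$, the function $1/V=\Phi_1$ is
convex if and only if $\gamma_*\le1$. This holds for $p<1$ by Proposition
\ref{prop:W}, and it fails for $1<p<2$ by (\ref{kappa.inf}). For $p\ge2$,
parts (ii) and (iii) of Theorem \ref{thm:exp} show that it holds exactly
when $m\ge0$ or $pm+1\le-1$. In all the convex cases with $p\neq1$ we have
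shown that $\kappa<1$ everywhere, so the convexity is strict. \qed

We also record the behavior of $\kappa$ at the origin. If $m>0$, then
$q\to\min\{1,\delta\}>s$, so $\kappa\to-\infty$. If $m=0$, then
$V(0)=\Gamma(s)$ and $V'=px^{p-1}V-p$. Hence $V'(0)=-p$ and
$V''=p(p-1)x^{p-2}V+px^{p-1}V'$, which gives
\begin{equation}\label{kappa0}
\lim_{x\to0}\kappa(x)=\left\{\begin{array}{ll}
\infty, & m=0,\ 1<p<2,\\
\pi/2-1, & m=0,\ p=2,\\
-1, & m=0,\ p>2.
\end{array}\right.
\end{equation}
The next statement is now immediate from (\ref{Phi}) and Theorem
\ref{thm:exp} (iii). Its last part confirms an expectation expressed for
$p=2$ in property (h) of \cite[Section 1.2]{RW}.

\begin{cor}
Let $p\ge2$, $m>0$ and $\gamma<1/(p-1)$. Then there is an $x_\gamma>0$
such that $\Phi_\gamma$ is strictly convex on $(0,x_\gamma)$ and strictly
concave on $(x_\gamma,\infty)$. In particular, $V_m^p$ has exactly one
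inflection point.
\end{cor}

\subsection{Ratio bounds}

For $p>1$ and $m\ge0$ let $R=V_m^p/V_{m-1}^p$. For $k>0$ and real $\nu$
consider the functions of \cite[Section 5.4]{RW},
\[
G_k^\nu(y)=\frac{ky}{(k-1)y-\nu+\sqrt{(y+\nu)^2+2kay}}.
\]
The bounds proved there for $p=2$ and integer $m$ are
$G_8^{m-1}(x^2)<R(x)<G_4^m(x^2)$. Both belong to the family
\[
H_\sigma=G_{2+2\sigma/a}^{\,\delta-\sigma},\qquad\sigma>0,
\]
in which they read $H_{3/2}<R<H_{1/2}$. Let $\sigma_m$ be the solution of
$\beta(\sigma_m)=b$, that is,
\[
\sigma_m=\delta\quad\mbox{if }\delta\le\half,\qquad
\sigma_m=\frac{4b-1+\sqrt{(4b-1)^2-16ab}}{8b}\quad\mbox{if }\delta\ge\half.
\]

\begin{thm}\label{thm:ratio}
Let $p>1$ and $m\ge0$. Then $R$ is strictly increasing in $x$, and the
following hold.
\begin{itemize}
\item[{\rm (i)}] $R(x)\le G_k^m(x^p)$ for all $x>0$ if and only if
$k\ge2+2\gamma_*(p,m)$. For $p\ge2$, the least admissible $k$ is
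$2p/(p-1)$, and the inequality is strict.
\item[{\rm (ii)}] $H_\sigma$ is strictly decreasing in $\sigma$, and for
all $x>0$
\[
H_1(x^p)<R(x)<H_{\sigma_m}(x^p).
\]
\item[{\rm (iii)}] No $H_\sigma$ with $\sigma<1$ is a lower bound. The
largest $\sigma$ for which $R\le H_\sigma$ everywhere, denoted by
$\sigma_*$, satisfies
\[
\sigma_m\le\sigma_*<1-\frac{1+a}{4b+1}.
\]
Moreover, $\sigma_*=\sigma_m$ if $\delta\le\half$, and
$\sigma_*-\sigma_m=O(m^{-2})$ as $m\to\infty$.
\end{itemize}
\end{thm}

\pf Integration by parts in (\ref{def}) gives $V_{m-1}^p(x)=F(y)-F'(y)$
for all $m\ge0$. Hence
\[
R=\frac y{y+w}=\frac{y+h}{y+h+a},
\]
which increases with $y$. Similarly $G_k^\nu=y/(y+\omega)$, where $\omega$
is the unique positive root of
$P(\omega)=\frac k2\omega^2+(y+\nu)\omega-ay$. Therefore $G_k^\nu-R$ has
the sign of $P(w)$. By (\ref{w.z}) and (\ref{key}) we have $y(a-w)=wh$ and
$h=w+\delta-q/(1+z)$, so
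\begin{equation}\label{sign}
\frac{P(w)}w=\Big(\frac k2-1\Big)w+\nu-\delta+\frac q{1+z}.
\end{equation}
For $\nu=m$, the right side equals $w\,(k/2-1-\kappa)$ by
(\ref{kappa.q}). This proves (i).

For $H_\sigma$, the right side of (\ref{sign}) equals $(q-\sigma)/(1+z)$.
Thus the bounds in (ii) say that $\sigma_m<q<1$, which we know from
Proposition \ref{prop:q} (i) and Lemma \ref{lem:basic}. In this case
\[
P(\omega)=\omega^2+(y+\delta)\omega-ay-\sigma\omega(1-\omega/a),
\qquad P(a)=ab>0.
\]
The positive root lies in $(0,a)$, where $P$ is strictly decreasing in
$\sigma$. Hence the root increases with $\sigma$, and $H_\sigma$
decreases.

The first claim in (iii) follows from $q\to1$. Next, $\sigma_*=\inf q$, so
Proposition \ref{prop:q} gives the bounds on $\sigma_*$. If
$\delta\le\half$, then $q\to\delta=\sigma_m$ as $z\to0$. For large $m$ we
have $1-\sigma_m=(1+a/\sigma_m)/(4b)$, so both bounds on $\sigma_*$ equal
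$1-(1+a)/(4b)+O(b^{-2})$. \qed

For $p=2$, part (ii) reads
\[
G_6^{m-1/2}(x^2)<R(x)<G_{2+4\sigma_m}^{\,m+1/2-\sigma_m}(x^2),\qquad
\sigma_m=\frac{4m+3+\sqrt{16m^2+16m+1}}{8(m+1)}.
\]
The lower bound is a reformulation of the known inequality $q<1$. The
upper bound is strictly smaller than $G_4^m$ for every $m>0$, since then
$\sigma_m>\half$.

\medskip

\noindent{\bf Remark:} The upper bound is itself a convexity statement.
The derivative of $F^{-\sigma/a}$ with respect to $y^\sigma$ is
$a^{-1}wF^{-\sigma/a}y^{-\sigma}$. The logarithm of this expression has
derivative $(q-\sigma)/(1+z)$ with respect to $\ln y$. Hence, for
$\sigma>0$, $(V_m^p)^{-\sigma/a}$ is a convex function of $x^{p\sigma}$ if
and only if $\sigma\le\sigma_*$. When $p=2$, the convexity theorem of
\cite{RW,A} is the case $\sigma=\half$, whereas $\sigma=\sigma_m$ is
admissible and $\sigma_m\to1$ as $m\to\infty$.

\section{Proof of the Threshold Results}\label{sect:thr}

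Throughout this section $1<p<2$ and $m\ge0$. We write $\Lambda_m$ to show
the dependence on $m$.

\subsection{Existence of the threshold}\label{sect:exist}

We prove Theorem \ref{thm:exp} (iv) and Theorem \ref{thm:thr} (i). Put
$\ell(m)=\inf_{z>0}\Lambda_m(z)$. Then $\ell(m)\le0$, and
$\gamma_*=(s-\ell(m))/a$ by (\ref{kappa.q}). By (\ref{kappa0}),
$\ell(0)=-\infty$.

The quantities $z$ and $q$ are smooth functions of $(y,m)$, and
$\partial z/\partial y>0$. Hence $\Lambda_m(z)$ is jointly continuous for
$z>0$ and $m\ge0$. It is strictly increasing in $m$ by Proposition
\ref{prop:q} (iii).

Fix $m_1>0$. For $m=m_1$, the limits of $q$ at $0$ and at $\infty$ both
exceed $s$. Thus $\Lambda_{m_1}>0$ outside a compact interval
$J\subset(0,\infty)$, and the same is true of $\Lambda_m$ for all
$m\ge m_1$. Therefore
\begin{equation}\label{ell}
\ell(m)=\min\Big\{0,\ \min_J\Lambda_m\Big\}\qquad(m\ge m_1).
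\end{equation}
Since $m_1$ is arbitrary, $\ell$ is finite, continuous and nondecreasing
on $(0,\infty)$, and it is strictly increasing where it is negative. For
each $z$ we have $\limsup_{m\downarrow0}\ell(m)\le\Lambda_0(z)$, so
$\ell(m)\to-\infty$ as $m\downarrow0$.

By (\ref{beta.s}) and Proposition \ref{prop:q} (i),
$\Lambda_{\overline m}>0$ everywhere. By (\ref{ell}) and continuity,
$\ell(m)=0$ for some $m<\overline m$. Hence
$\{m>0:\ell(m)=0\}=[m_*,\infty)$ with $0<m_*<\overline m$. This proves
Theorem \ref{thm:exp} (iv). Taking $m_1<m_*$ in (\ref{ell}), we also see
that
\begin{equation}\label{touch}
\Lambda_{m_*}\ge0\mbox{ has a zero},\qquad
\Lambda_m>0\mbox{ everywhere for }m>m_*.
\end{equation}

Finally, for $m=m_*$ we have $q(1)\ge s=1-a$. Proposition \ref{prop:q}
(ii) then gives $(1+a)/(4b+1)<a$, that is, $4ab>1$. Thus
\[
m_*>\frac p{4(p-1)}-1=\overline m-\frac p4. \qquad\mbox{\bf QED}
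\]

\subsection{Reduction to a single point}

\pfof{Theorem \ref{thm:thr} (ii)}
Here $\lambda\le0$. Put $g=s+\lambda z$, so that $q>g$ for large $z$. By
(\ref{M}), the polynomial $\cD g=M(\cdot,\lambda)$ is strictly concave on
$[0,\infty)$, is negative at $0$, and tends to $-\infty$.

If $M\le0$ on $(0,\infty)$, then $\mu\,(q-g)$ is strictly decreasing.
Hence $q>g$ everywhere, and $V^{-\gamma}$ is convex.

Otherwise $M$ has exactly two positive zeros $z_1<z_2$. Then $\mu\,(q-g)$
is strictly decreasing on $(0,z_1]$, strictly increasing on $[z_1,z_2]$,
and decreasing on $[z_2,\infty)$. In particular, it is positive on
$[z_2,\infty)$. It follows that
\begin{equation}\label{one}
\Lambda\ge\lambda\mbox{ everywhere}\quad\Longleftrightarrow\quad
\Lambda(z_1)\ge\lambda,
\end{equation}
and in this case $\Lambda>\lambda$ at all points other than $z_1$.

It remains to express (\ref{one}) in the variable $x$. Let
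\[
Y(z)=\frac{z\,[m+(b-\lambda)z]}{1+z},
\]
which is strictly increasing, and let $y(z)$ be the inverse of the
increasing map $y\mapsto z$. By (\ref{key}) and $y=zh$,
\begin{equation}\label{Yy}
Y(z)-y(z)=\frac{z^2}{1+z}\,\big(\Lambda(z)-\lambda\big).
\end{equation}
Let $\zeta$ be the value of $z$ at $x=x_1$, so that
$y(\zeta)=x_1^p=Y(z_1)$. Then
\[
Y(z_1)-y(z_1)=y(\zeta)-y(z_1),\qquad Y(\zeta)-y(\zeta)=Y(\zeta)-Y(z_1),
\]
and both quantities have the sign of $\zeta-z_1$. By (\ref{Yy}),
$\Lambda(z_1)-\lambda$ therefore has the same sign as
$\Lambda(\zeta)-\lambda=a\,(\gamma-\kappa(x_1))$. By (\ref{Phi}), this is
the sign of $(V^{-\gamma})''(x_1)$. \qed

\pfof{Theorem \ref{thm:thr} (iii)}
Now $\lambda=0$ and
\[
M(z,0)=-am+(1-2ab)z-abz^2.
\]
For $0<m<\overline m$, the discriminant $1-4abs$ is positive and
$2ab<1/(2s)<1$. Hence there are two positive zeros. We have just seen that
$(V^{-1/(p-1)})''(x_1)$ has the sign of $\Lambda_m(z_1)$. By (\ref{one})
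and (\ref{touch}), this is negative for $m<m_*$ and positive for $m>m_*$.
For $m=m_*$ it is zero, because the zero of $\Lambda_{m_*}$ can only be at
$z_1$. \qed

\subsection{The limit $p\uparrow2$}

\pfof{Theorem \ref{thm:thr} (iv)}
Let $\epsilon=2-p\downarrow0$ and $m=m_*(p)$, and let $z=z_1$ be the
smaller zero of $M(\cdot,0)$. By part (i), $m=O(\epsilon^2)$. Hence
\begin{equation}\label{eps}
1-2ab=\frac\epsilon p-2am\sim\frac\epsilon2,\qquad
2\delta-1=\frac\epsilon p+2m\sim\frac\epsilon2.
\end{equation}
Since $z$ is the smaller zero, $abz\le\half(1-2ab)$, so $z\to0$. The
equation $am=z(1-2ab-abz)$ then shows that $m/(\epsilon z)$ stays between
two positive constants. As $\Lambda(z)=0$, it follows from (\ref{Yy}) that
the corresponding value of $y$ is
\[
y=\frac{z(m+bz)}{1+z}=z^2\,(1+o(1)).
\]
On the other hand, the definition $z=y/h$ gives, after the substitution
$u=yv$ in one integral,
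\[
\frac z{y^\delta}=
\frac{\int_0^\infty v^me^{-yv}(1+v)^{-a-1}\,dv}
     {\int_0^\infty u^{m+1}e^{-u}(y+u)^{-a-1}\,du}.
\]
We have $(y,m,a)\to(0,0,\half)$, so by dominated convergence the right
side tends to
\[
\frac{\int_0^\infty(1+v)^{-3/2}\,dv}{\int_0^\infty u^{-1/2}e^{-u}\,du}
=\frac2{\sqrt\pi}.
\]
Therefore $z^{2\delta-1}\to\sqrt\pi/2$, and (\ref{eps}) gives
$z^\epsilon\to\pi/4$. Since $m/(\epsilon z)$ is bounded above and below
and $\epsilon^\epsilon\to1$, we conclude that $m^\epsilon\to\pi/4$. \qed

\begin{thebibliography}{99}

\bibitem{A} H. Alzer, On a convexity theorem of Ruskai and Werner and
related results, {\em Glasgow Math. J.} {\bf 47} (2005), 425--438.

\bibitem{BI} \'A. Baricz and M. E. H. Ismail, Tur\'an type inequalities
for Tricomi confluent hypergeometric functions, {\em Constr. Approx.}
{\bf 37} (2013), 195--221.

\bibitem{BP} \'A. Baricz and T. K. Pog\'any, Inequalities for the
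one-dimensional analogous of the Coulomb potential, arXiv:1305.7510.

\bibitem{BR} R. Brummelhuis and M. B. Ruskai, A one-dimensional model for
many-electron atoms in extremely strong magnetic fields: maximum negative
ionization, arXiv:math-ph/9902025.

\bibitem{Mas} V. Mascioni, A generalization of an inequality related to
the error function, {\em Nieuw Arch. Wisk.} {\bf 17} (1999), 373--378.

\bibitem{RW} M. B. Ruskai and E. Werner, Study of a class of
regularizations of $1/|x|$ using Gaussian integrals, {\em SIAM J. Math.
Anal.} {\bf 32} (2000), 435--463. Section numbers refer to
arXiv:math/9902121.

\bibitem{Sal} D. S. P. Salazar, Order-moment transport and Hankel
determinants in special-function inequalities, arXiv:2606.31647.

\bibitem{Sam} M. R. Sampford, Some inequalities on Mill's ratio and
related functions, {\em Ann. Math. Statist.} {\bf 24} (1953), 130--132.

\bibitem{Seg} J. Segura, On bounds for ratios of contiguous hypergeometric
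functions, arXiv:2408.05573.

\bibitem{SzW} S. J. Szarek and E. Werner, A nonsymmetric correlation
inequality for Gaussian measure, {\em J. Multivariate Anal.} {\bf 68}
(1999), 193--211.

\end{thebibliography}

\end{document}
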